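\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The tail of an arbitrary sequence of Lévy transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B^{(n+1)}=\int h_n(B^{(n)})\dd B^{(n)}$, where $B^{(0)}$ is a Brownian motion and the $h_n$ are arbitrary sign functions with uniformly separated jumps. We determine the tail $\sigma$-field of these iterates. It is trivial if and only if the jumps accumulate at the origin. In general it is generated by a Brownian motion stopped on reaching a point where they accumulate. The exactness of the Lévy transformation is the case $h_n=\sgn$. The proof uses neither stationarity nor scale invariance. It encodes the last visits of the iterates to their jumps by the alternating extrema of two Brownian paths.
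\end{abstract}

\section{Introduction}

Let $B$ be a standard Brownian motion. A \emph{fold} is a right-continuous function $h:\RR\to\{-1,1\}$ with a locally finite set of discontinuities, which we call its \emph{creases}. Let $h_0,h_1,\ldots$ be any sequence of folds, with crease sets $D_0,D_1,\ldots$. Our only assumption is that, for some $\delta>0$,
\begin{equation}
|x-y|\geq\delta\qquad\text{for all $n$ and all distinct }x,y\in D_n.
\label{eq.sep}
\end{equation}
Define
\begin{equation}
B^{(0)}:=B,\qquad B^{(n+1)}_t:=\int_0^t h_n(B^{(n)}_s)\dd B^{(n)}_s,\qquad
\mathcal T:=\bigcap_{n\geq0}\sigma(B^{(n)}).
\label{eq.iterates}
\end{equation}
Every $B^{(n)}$ is a Brownian motion. The choice $h_n=\sgn$ gives the iterates of the Lévy transformation. The choice $h_n(x)=\sgn(x-a_n)$ applies that transformation at an arbitrary sequence of heights, and \eqref{eq.sep} is then no restriction.

Changing the signs of the iterates affects neither $\mathcal T$ nor the numbers $\dist(0,D_n)$. By choosing these signs one after another, we can arrange that $h_n(0)=1$ for every $n$. With this normalization, put
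$$
D_\infty:=\Bigl\{x\in\RR:\ \liminf_{n\to\infty}\dist(x,D_n)=0\Bigr\}.
$$

\begin{theorem}
\label{thm.main}
The $\sigma$-field $\mathcal T$ is trivial if and only if
\begin{equation}
\liminf_{n\to\infty}\dist(0,D_n)=0.
\label{eq.criterion}
\end{equation}
In general, under the normalization above, there is a stopping time $\zeta$ such that $B^{(n)}_{\cdot\wedge\zeta}$ converges locally uniformly in probability to a process $W$. This process is a Brownian motion stopped on hitting $D_\infty$, and $\mathcal T=\sigma(W)$.
\end{theorem}

Thus a subsequence of creases approaching zero, however sparse and however slow, erases all information, and the folds placed in between cannot prevent this. For a single fold, the theorem gives a dichotomy.

\begin{corollary}
\label{cor.single}
Let $h$ be a fold with uniformly separated creases, for instance one with finitely many creases or a periodic one. The transformation $B\mapsto\int h(B)\dd B$ of Wiener space is exact if $0$ is a crease, and is not ergodic otherwise.
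\end{corollary}

The Brownian starting point can be replaced by any continuous local martingale.

\begin{corollary}
\label{cor.ocone}
Assume \eqref{eq.criterion}. Let $M$ be a continuous local martingale with $M_0=0$, and define $M^{(n)}$ as in \eqref{eq.iterates}. Then $M^{(n)}$ converges in law to $\beta_{\langle M\rangle}$, where $\beta$ is a Brownian motion independent of $M$. In particular, if every $M^{(n)}$ has the law of $M$, then $M$ is an Ocone martingale, that is, it has the law of $\beta_{\langle M\rangle}$.
\end{corollary}

Assumption \eqref{eq.sep} cannot be dropped. If $h_n=-1$ on $[0,2^{-n})$ and $h_n=1$ elsewhere, then $\EE|B^{(n+1)}_1-B^{(n)}_1|^2\leq C2^{-n}$. So $B^{(n)}_1$ converges to a $\mathcal T$-measurable standard Gaussian variable, although \eqref{eq.criterion} holds.

\subsection{Background and related work}

Whether the Lévy transformation is ergodic was asked in the book of Revuz and Yor \cite{RY}. Dubins, Émery, and Yor \cite{DEY} showed that the question amounts to a characterization of Ocone martingales, of the kind extended in Corollary~\ref{cor.ocone}. Malric proved that the zeros of the iterates are dense in time \cite{M03} and that almost every orbit is dense \cite{M12}; see also Brossard and Leuridan \cite{BL}. Prokaj \cite{P13,P14} reduced exactness to the statement that the running minimum of $|B^{(n)}_1|$ drops by a fixed proportion infinitely often.

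Ling \cite{Ling} recently verified this statement and so proved exactness. That paper is the starting point of the present one. Its proof moves a Palm measure between iterates, which requires stationarity in $n$. It also relies on Brownian scaling and on Malric's theorem. None of these is available for a general sequence of folds.

We take two ideas from these works. The reflection argument in Section~\ref{sec.reduction} is Prokaj's, recast so that it needs no scaling. The use of a fair excursion sign to limit the number of records appears in Ling's sign selection inequality. The new ingredient is a description of the iterates by their alternating extrema, a structure known as the rainflow residual in the theory of hysteresis \cite{BS}. It turns the records into stopping times at a bounded cost per scale. The resulting count has no logarithmic loss, so the interval cutting argument of \cite{Ling} is not needed. The proof uses only textbook facts about Brownian motion.

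Dubins and Smorodinsky \cite{DS} proved that a discrete version of the Lévy transformation is a Bernoulli shift. We do not settle whether the Brownian transformation is Bernoulli, in either the one-sided or the two-sided sense.

Section~\ref{sec.reduction} derives the results above from one estimate on proportional decreases. Section~\ref{sec.turning} describes how a fold acts on alternating extrema, and Section~\ref{sec.proof} proves the estimate.

\subsection{Notation}

We write $(\mathcal F_t)$ for the augmented filtration of $B$, and identify $\sigma$-fields modulo null sets. Put
$$
Z_0(t):=1,\qquad Z_{n+1}(t):=\min\bigl\{Z_n(t),\ \dist(B^{(n)}_t,D_n)\bigr\}.
$$
For fixed $t>0$ these numbers are almost surely positive. Let $G_t$ be the event that they are all positive and
$$
\liminf_{n\to\infty}\frac{Z_{n+1}(t)}{Z_n(t)}<1.
$$
On $G_t$ we have $Z_n(t)\to0$, and hence $\liminf_n\dist(B^{(n)}_t,D_n)=0$.

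For a path $y$, let $\osc_Iy:=\max_Iy-\min_Iy$ and $\osc y:=\osc_{[0,1]}y$. The word \emph{index} always refers to $n$, and \emph{time} to Brownian time. The constants $c,C>0$ are absolute and may change from line to line.

\section{A reduction to proportional decreases}
\label{sec.reduction}

The following estimate is proved in Section~\ref{sec.proof}. It does not use the normalization $h_n(0)=1$.

\begin{lemma}[Decrease estimate]
\label{lem.main}
If \eqref{eq.criterion} holds, then for every $t>0$,
$$
\PP(G_t)\geq1-3\,\PP\bigl(\osc_{[0,t]}B\geq\delta\bigr).
$$
\end{lemma}

\subsection{The integrand of a tail variable}

\begin{proposition}
\label{prop.integrand}
Let $F\in L^2(\mathcal T)$, and write $F=\EE F+\int_0^\infty\phi_s\dd B_s$. Then, for almost every $t$, we have $\phi_t=0$ almost surely on $G_t$.
\end{proposition}

\begin{proof}
For each $n$, we can also represent $F$ as an integral against $B^{(n+1)}$, with an integrand $\phi^{(n+1)}$ that is a predictable functional of $B^{(n+1)}$. Uniqueness of the representation gives
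\begin{equation}
\phi_s=\phi^{(n+1)}_s\prod_{k=0}^nh_k(B^{(k)}_s),\qquad \mathrm ds\otimes\PP\text{-almost everywhere}.
\label{eq.integrands}
\end{equation}
Let $\psi:=\mathbf 1_{\{\phi>0\}}-\mathbf 1_{\{\phi<0\}}$. By Lebesgue's differentiation theorem and Fubini's theorem, almost every $t>0$ has the property that
$$
V_j:=\sup_{0<r\leq1/j}\frac1{r^2}\int_t^{t+r^2}|\psi_s-\psi_t|\dd s\longrightarrow0\qquad\text{almost surely}.
$$
Fix such a $t$. Since $V_j\leq2$, we also have $\EE[V_j\mid\mathcal F_t]\to0$ almost surely.

Fix $\gamma\in(0,1)$ and $n$. Put $r:=Z_{n+1}(t)$ and consider the $\mathcal F_t$-measurable event
$$
A_n:=\{Z_n(t)\geq(1+\gamma)r,\ r\leq\delta/3\}.
$$
On $A_n$, there is a unique $a\in D_n$ at distance $r$ from $B^{(n)}_t$, and every earlier iterate is at distance at least $(1+\gamma)r$ from its creases. Set
$$
\sigma:=\inf\{s>t:|B_s-B_t|=r\},\qquad
\sigma':=\inf\{s>\sigma:|B_s-B_\sigma|=\gamma r\}.
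$$
On $A_n$, the increments of $B^{(0)},\ldots,B^{(n)}$ during $[t,\sigma']$ agree up to $\mathcal F_t$-measurable signs. The event $A_n':=A_n\cap\{B^{(n)}_\sigma=a\}$ therefore prescribes one of the two exit directions at time $\sigma$.

Reflect $B$ after $\sigma$. This preserves its conditional law given $\mathcal F_\sigma$ and does not change $\sigma'$. On $A_n'$, during $(\sigma,\sigma')$, it leaves $h_k(B^{(k)})$ unchanged for $k<n$ and reflects $B^{(n)}$ about $a$. Hence it reverses $h_n(B^{(n)})$ at almost every such time, and it leaves $B^{(n+1)}$ unchanged on $[0,\sigma']$. By \eqref{eq.integrands}, it reverses $\psi$ almost everywhere on $(\sigma,\sigma')$.

Let $S:=(\sigma,\sigma')\cap[t,t+r^2]$. We have shown that $\EE[\mathbf 1_{A_n'}\int_S\psi_s\dd s\mid\mathcal F_t]=0$. On the other hand, scaling of the increments of $B$ gives $\EE[\mathbf 1_{A_n'}|S|\mid\mathcal F_t]=c_\gamma r^2$ on $A_n$, with $c_\gamma>0$. Consequently,
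$$
c_\gamma|\psi_t|\leq\EE[V_j\mid\mathcal F_t]\qquad\text{on }A_n\cap\{r\leq1/j\}.
$$
On $G_t$, there is a rational $\gamma$ for which $A_n$ occurs with arbitrarily small $r$. Thus $\psi_t=0$ there.
\end{proof}

\subsection{From proportional decreases to the tail}

\begin{proof}[Proof of Theorem~\ref{thm.main}, assuming Lemma~\ref{lem.main}]
Let $\tau$ be a stopping time. On $\{\tau<\infty\}$ and conditionally on $\mathcal F_\tau$, the paths $B^{(n)}_{\tau+\cdot}-B^{(n)}_\tau$ form a system \eqref{eq.iterates} with folds $h_n(B^{(n)}_\tau+\cdot)$. This shifted system has the same $\delta$, and it satisfies \eqref{eq.criterion} when
\begin{equation}
\liminf_n\dist(B^{(n)}_\tau,D_n)=0.
\label{eq.restart}
\end{equation}

Suppose first that \eqref{eq.criterion} holds. Since $G_s$ implies \eqref{eq.restart} with $\tau=s$, we may apply Lemma~\ref{lem.main} on $k$ consecutive intervals of length $t/k$. This gives
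$$
\PP(G_t)\geq1-3k\,\PP\bigl(\osc_{[0,t/k]}B\geq\delta\bigr)\longrightarrow1\qquad(k\to\infty).
$$
So $\PP(G_t)=1$ for every $t>0$, and Proposition~\ref{prop.integrand} shows that $\mathcal T$ is trivial. The second assertion holds with $\zeta=0$.

Now suppose that $0\notin D_\infty$. For large $N$, let $I_N$ be the largest open interval containing $0$ that meets no $D_n$ with $n\geq N$. These intervals increase to the component $I$ of $\RR\setminus D_\infty$ that contains $0$. Let $\zeta_N$ be the exit time of $B^{(N)}$ from $I_N$. Since $h_n=1$ on $I_N$ for $n\geq N$,
\begin{equation}
B^{(n)}=B^{(N)}\quad\text{on }[0,\zeta_N],\qquad n\geq N.
\label{eq.frozen}
\end{equation}
Thus $\zeta_N$ increases to a stopping time $\zeta$. By Doob's inequality, $B^{(N)}_{\cdot\wedge\zeta_N}$ and $B^{(N)}_{\cdot\wedge\zeta}$ converge locally uniformly in $L^2$ to the same continuous martingale $W$, and $\langle W\rangle_t=t\wedge\zeta$. The process $W$ stays in $I$ before $\zeta$, and $W_\zeta\in\partial I$ if $\zeta<\infty$. It is therefore a Brownian motion stopped on hitting $D_\infty$.

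By \eqref{eq.frozen}, $B^{(N)}_{\cdot\wedge\zeta_N}$ equals $B^{(n)}$ stopped on leaving $I_N$, for every $n\geq N$. It also equals $W$ stopped on leaving $I_N$. Hence $\sigma(W)\subset\mathcal T$, and $\mathcal T$ is not trivial.

For the reverse inclusion, take for each finite endpoint $x$ of $I$ a subsequence along which $\dist(x,D_n)\to0$ and $B^{(n)}_\zeta\to W_\zeta$ almost surely on $\{\zeta<\infty\}$. This proves \eqref{eq.restart} with $\tau=\zeta$. By the first case and Fubini's theorem, almost surely $G_t$ holds for almost every $t>\zeta$. For $F\in L^2(\mathcal T)$, Proposition~\ref{prop.integrand} now gives
$$
F-\EE F=\int_0^\zeta\phi_s\dd B_s=\lim_{N\to\infty}\int_0^{\zeta_N}\phi^{(N)}_s\dd B^{(N)}_s.
$$
Each integral on the right is a function of $B^{(N)}_{\cdot\wedge\zeta_N}$, and so of $W$.
\end{proof}

\begin{proof}[Proof of the corollaries]
In Corollary~\ref{cor.single}, condition \eqref{eq.criterion} says that $0$ is a crease. If it is not, the exit time of $B$ from a small symmetric interval is a nonconstant invariant function.

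For Corollary~\ref{cor.ocone}, write $M=B_{\langle M\rangle}$ with $B$ a Brownian motion, enlarging the space if necessary. Then $M^{(n)}=B^{(n)}_{\langle M\rangle}$. For a bounded variable $\xi$ and a bounded functional $f$, reverse martingale convergence gives
$$
\EE[\xi f(B^{(n)})]=\EE\bigl[\EE[\xi\mid B^{(n)}]\,f(B^{(n)})\bigr]\longrightarrow\EE\xi\ \EE f(B).
$$
Thus $(B^{(n)},\langle M\rangle)$ converges in law to $(\beta,\langle M\rangle)$. Composition of continuous paths is a continuous operation, and the corollary follows.
\end{proof}

\section{Turning times of the iterated paths}
\label{sec.turning}

From now on all paths are restricted to $[0,1]$. We will read the iterates in decreasing order of their indices. In that direction each step reveals fresh excursion signs, and it can alter the path near time one only at certain times that are visible in advance.

\subsection{The turning times of one path}

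Call a continuous path $y$ on $[0,1]$ \emph{generic} if its local extrema have distinct values and neither endpoint is a one-sided local extremum. Brownian paths are almost surely generic. A time $u<1$ is \emph{extreme} for $y$ if $y-y(u)$ has no zero in $(u,1]$. We call it a maximum or a minimum according as $y(u)$ is the maximum or the minimum over $[u,1]$. The \emph{range at $u$} is $\osc_{[u,1]}y$.

The \emph{turning times} $c_1<c_2<\cdots$ of a generic path are defined as follows. The time $c_1$ is the earlier of the times of its global maximum and global minimum. If $c_k$ is a maximum, then $c_{k+1}$ is the time of the minimum over $[c_k,1]$, and vice versa. Each $c_k$ is extreme and is a local extremum. The range at $c_k$ is $|y(c_k)-y(c_{k+1})|$, which forces $c_k\uparrow1$. The range at $c_1$ is $\osc y$.

\begin{lemma}
\label{lem.turning}
If $u$ is extreme for a generic path $y$, then the first turning time after $u$ is the time of the opposite extremum over $[u,1]$. In particular, the turning times after $u$ depend only on the restriction of $y$ to $[u,1]$.
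\end{lemma}

\begin{proof}
Suppose that $u$ is a maximum, and let $c_k$ be the first turning time after $u$ that is a minimum. If $k=1$, it is the global minimum and we are done. Otherwise $c_{k-1}$ maximizes $y$ over $[0,1]$ if $k=2$, and over $[c_{k-2},1]$ if $k\geq3$. This interval contains $u$, so $c_{k-1}\leq u$. Hence $c_k$ is the first turning time after $u$, and it minimizes $y$ over $[c_{k-1},1]\supset[u,1]$.
\end{proof}

A generic path is \emph{$J$-regular} if, for every integer $L\geq J$,
\begin{enumerate}
\item[(R1)] on $[1-2^{-L},1]$, the path $y-y(1)$ goes above $2^{-L}$ and below $-2^{-L}$;
\item[(R2)] its range at $1-2^{-L}$ is at most $2^{-L/3}$;
\item[(R3)] it has at most $12L$ turning times in $[0,1-2^{-L}]$.
\end{enumerate}

\begin{lemma}
\label{lem.regular}
A Brownian path is $J$-regular with probability at least $1-Ce^{-cJ}$.
\end{lemma}

\begin{proof}
Let $\beta_s:=B_{1-s}-B_1$, continued beyond time one as a Brownian motion. By the reflection principle, (R1), (R2), and the bound $\osc B\leq2^L$ hold for a given $L$ except with probability $Ce^{-cL}$.

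Let $\tau_0$ be the first time $s\geq2^{-L}$ at which $\beta$ equals its running maximum. Let $\tau_{i+1}$ be the first time after $\tau_i$ at which it reaches its opposite running extremum. By symmetry and the strong Markov property, the range of $\beta$ at least doubles during $[\tau_i,\tau_{i+1}]$ with probability $1/2$, independently for different $i$.

The turning times of $B$ are, in reversed time, alternate visits of $\beta$ to its running maximum and minimum. So if (R3) fails, then $\tau_{10L}\leq1$. Given (R1) and $\osc B\leq2^L$, at most $2L$ of the first $10L$ trials can then be doublings. This has probability at most $e^{-L}$ by Hoeffding's inequality. Sum over $L\geq J$.
\end{proof}

\subsection{The effect of one fold}

Fix an index $N$. For $n<N$, let
$$
g_n:=\sup\{u\leq1:B^{(n)}_u\in D_n\},\qquad R_n:=\osc_{[g_n,1]}B^{(n)},
$$
with $\sup\varnothing:=0$. We center the iterates at time one and give them a common orientation there by setting
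$$
s_n:=\prod_{k=n}^{N-1}h_k(B^{(k)}_1),\qquad Y_n(u):=s_n\bigl(B^{(n)}_u-B^{(n)}_1\bigr),\qquad n\leq N.
$$
Since $h_n(B^{(n)})$ is constant on $(g_n,1]$,
\begin{equation}
Y_n=Y_{n+1}\quad\text{on }[g_n,1].
\label{eq.agree}
\end{equation}

Call the index $n$ \emph{short} if $g_n>0$ and $R_n<\delta$. For a short index, let $a:=B^{(n)}_{g_n}$ and
$$
H_n:=\min\Bigl\{R_n,\ \max_{u\leq g_n}|B^{(n)}_u-a|\Bigr\},
$$
and let $v_n$ be the last time before $g_n$ at which $|B^{(n)}-a|=H_n$. We say that $n$ is a \emph{success} if $B^{(n)}_{v_n}$ and $B^{(n)}_1$ lie on opposite sides of $a$.

\begin{lemma}
\label{lem.fold}
Almost surely, the following hold for every $n<N$.
\begin{enumerate}
\item[(a)] The paths $Y_n$ and $Y_{n+1}$ have the same turning times after $g_n$, and $g_n$ is not a turning time of $Y_n$.
\item[(b)] If $n$ is short, then $g_n$ is a turning time of $Y_{n+1}$. At the preceding turning time, if there is one, $Y_{n+1}$ has range at least $\min\{\delta,\osc Y_{n+1}\}$.
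\item[(c)] If $n$ is a success, then $Y_n$ has range at least $R_n+H_n$ at each of its turning times before $g_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $g_n=0$, the two paths coincide. Otherwise $g_n$ is extreme for both, and we apply \eqref{eq.agree} and Lemma~\ref{lem.turning}. For the second claim, almost surely no point of the countable set $D_n$ is a local extreme value of $B^{(n)}$.

(b) Let $u$ be the last time before $g_n$ at which $|B^{(n)}-a|=\delta$, and put $u:=0$ if there is none. During $(u,1]$ the path meets no crease other than $a$. If $\ell$ is its local time at $a$, Tanaka's formula gives
\begin{equation}
w(s):=h_n(a)\bigl(B^{(n+1)}_s-B^{(n+1)}_{g_n}\bigr)=|B^{(n)}_s-a|+\ell_{g_n}-\ell_s\geq0,\qquad u\leq s\leq1.
\label{eq.tanaka}
\end{equation}
If there is no such time, then $g_n$ is the global minimum of $w$. It is thus the first or second turning time, and the claim follows. Otherwise $w(u)\geq\delta>R_n$. The last time $u'$ at which $w$ attains its maximum over $[u,1]$ is then extreme and precedes $g_n$. By Lemma~\ref{lem.turning}, $g_n$ is the first turning time after $u'$. Any earlier turning time is at most $u'$, so its range is at least $\delta$.

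(c) Suppose that $B^{(n)}_1>a$, so that $B^{(n)}_{v_n}=a-H_n$. We have $|B^{(n)}-a|<H_n\leq R_n$ on $(v_n,g_n]$. Hence $v_n$ is extreme, and the maximum over $[v_n,1]$ is attained after $g_n$. By Lemma~\ref{lem.turning}, there is no turning time in $(v_n,g_n]$. The range at $v_n$ is $R_n+H_n$.
\end{proof}

\subsection{Searches}

A \emph{search} is a procedure of the following kind. It starts at $m_0:=N$. Having reached the index $m_i$, it either stops or chooses a target time $t_i\in(0,1)$, using only the paths with indices at least $m_i$. It then moves to
$$
m_{i+1}:=\max\{n<m_i:g_n\geq t_i\}.
$$
If this index does not exist or is not short, the search stops without completing the step.

\begin{lemma}
\label{lem.search}
For any search and integers $p,K\geq0$, the probability that it completes $p$ steps with at most $K$ successes among $m_1,\ldots,m_p$ is at most $2^K(3/4)^p$.
\end{lemma}

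\begin{proof}
When $n$ is short, reflect $B^{(n)}$ on $[g_n,1]$ about $a=B^{(n)}_{g_n}$. For each fixed $a\in D_n$, this changes the sign of the excursion from $a$ straddling time one. It does so on the event that this excursion has stayed within distance less than $\delta$ of $a$ up to time one, which does not depend on the sign. The operation therefore preserves Wiener measure.

It preserves $g_n$, $R_n$, and $v_n$, and it exchanges success and failure. It also preserves $B^{(n+1)}$. Before $g_n$ this follows from the Itô--Tanaka formula, and after $g_n$ from \eqref{eq.tanaka}.

Prescribe the outcomes at $m_1,\ldots,m_{i-1}$. The event that these outcomes occur and that step $i$ is completed at $m_i=n$ is determined by $B^{(n+1)}$, $g_n$, and $R_n$. So it is invariant under the reflection, and each outcome at $m_i$ carries half of its probability. Summing over $n$ and using induction, every sequence of $p$ outcomes has probability at most $2^{-p}$. If $X$ is binomial with parameters $p$ and $1/2$, the probability in the lemma is at most $\PP(X\leq K)\leq2^K\EE2^{-X}=2^K(3/4)^p$.
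\end{proof}

We will sum this bound over families of searches. Since $\binom{K+p}{p}\leq8^K(8/7)^p$,
\begin{equation}
\sum_{p\geq p_0}\binom{K+p}{p}2^K(3/4)^p\leq7\cdot16^K(6/7)^{p_0}.
\label{eq.sum}
\end{equation}

\section{Proof of the decrease estimate}
\label{sec.proof}

Rescaling time and space changes the folds but preserves the hypotheses, with $\delta$ replaced by $\delta/\sqrt t$. It is therefore enough to take $t=1$. Write $Z_n:=Z_n(1)$ and $q:=\PP(\osc B\geq\delta)$.

Fix $0<\varepsilon<1/2$, and call an index $n$ \emph{near} if $\dist(0,D_n)\leq\varepsilon$. By \eqref{eq.criterion}, there are infinitely many near indices. Let $J$ be an integer that is large in terms of $\varepsilon$ and $\delta$. Choose $N$ so that exactly
$$
M:=\lceil\exp(J^{3/2})\rceil
$$
near indices are smaller than $N$. Terms $o(1)$ refer to $J\to\infty$.

Let $E$ be the event that $B^{(N)}$ is $J$-regular and that, for every near $n<N$, both $B^{(n)}$ and $B^{(n+1)}$ have oscillation greater than $2/J$ on $[0,\varepsilon]$. Lemma~\ref{lem.regular} and the small ball estimate for Brownian motion give
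$$
\PP(E^c)\leq Ce^{-cJ}+CMe^{-c\varepsilon J^2}=o(1).
$$
On $E$ we have
\begin{align}
H_n&\geq\min\{R_n,1/J\}&&\text{if $n<N$ is short and $g_n\geq\varepsilon$},\label{eq.H}\\
\osc Y_l&>2/J&&\text{if $l\leq N$ and $g_n>0$ for some $n<l$}.\label{eq.osc}
\end{align}
For near $n$, \eqref{eq.H} follows from the definition of $E$. For other $n$, the starting point of $B^{(n)}$ is at distance greater than $\varepsilon$ from $D_n$. To prove \eqref{eq.osc}, take the largest $n<l$ with $g_n>0$, so that $Y_l=Y_{n+1}$. If $n$ is near, use $E$. Otherwise $B^{(n+1)}=\pm B^{(n)}$ until the first visit to $D_n$, and its oscillation exceeds $\varepsilon$.

\subsection{Coding the last visits}

Let $m<N$ satisfy $\osc B^{(m)}<\delta$. Put $n_0:=N$. Given $n_i$, let $n_{i+1}$ be the largest index at which $g_n$ attains its maximum over $m\leq n<n_i$. Continue as long as this set of indices is nonempty and the maximum is at least $\varepsilon$. We call the resulting sequence $n_1>\cdots>n_k$ the \emph{lineage} of $m$. If $g_m\geq\varepsilon$, then $n_k=m$.

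By \eqref{eq.agree}, the paths $Y_m,\ldots,Y_{n_i}$ coincide on $[g_{n_{i+1}},1]$. Hence every index in the lineage is short, and $R_{n_i}$ is the range of $Y_m$ at $g_{n_i}$.

The indices strictly between $n_{i+1}$ and $n_i$ have last visits strictly before $g_{n_{i+1}}$. Parts (a) and (b) of Lemma~\ref{lem.fold} therefore show that
\begin{equation}
g_{n_{i+1}}\text{ is a turning time of }Y_l,\qquad n_{i+1}<l\leq n_i.
\label{eq.visible}
\end{equation}
For $i\geq1$ it follows that $g_{n_{i+1}}<g_{n_i}$, since $g_{n_i}$ is not a turning time of $Y_{n_i}$.

Let $j_0$ be the number of turning times of $Y_N$ before $g_{n_1}$. For $1\leq i<k$, let $j_i$ be the number of turning times of $Y_{n_i}$ in $(g_{n_{i+1}},g_{n_i})$. We call $(j_0,\ldots,j_{k-1})$ the \emph{code} of $m$.

Conversely, each deterministic word $(j_0,\ldots,j_{k-1})$ of nonnegative integers defines a search with at most $k$ steps. Its first target is the $(j_0+1)$th turning time of $Y_N$. At $m_i$, its target is the $(j_i+1)$th turning time of $Y_{m_i}$ counted backwards from $g_{m_i}$. It stops if that time does not exist. By \eqref{eq.visible}, the search defined by the code of $m$ follows the lineage of $m$.

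For $L\geq J$, put $K_L:=\lceil24+\delta\rceil L$. Call a word \emph{$L$-admissible} if its entries have sum at most $K_L$ and its search completes all its steps with at most $K_L$ successes.

\begin{lemma}
\label{lem.code}
On $E$, suppose that $B^{(m)}$ is $J$-regular, $\osc B^{(m)}<\delta$, and
$$
\varepsilon\leq\max_{m\leq n<N}g_n\leq1-2^{-L}
$$
for some $L\geq J$. Then the code of $m$ is $L$-admissible.

Moreover, the expected number of $L$-admissible words is at most $7\cdot16^{K_L}$. The probability that one of them has length at least $25K_L$ is at most $7\cdot2^{-K_L}$.
\end{lemma}

\begin{proof}
By (R3) for $Y_N$, we have $j_0\leq12L$. For $i\geq1$, the turning times counted by $j_i$ come after $g_l$ for every $m\leq l<n_i$. By Lemma~\ref{lem.fold}(a), they are still turning times of $Y_m$. They lie in disjoint intervals before $g_{n_1}$, so $j_1+\cdots+j_{k-1}\leq12L$.

The ranges $R_{n_i}$ are nondecreasing in $i$ and smaller than $\delta$, and $R_{n_1}\geq2^{-L}$ by (R1). If $n_i$ is a success and $i<k$, then \eqref{eq.visible}, Lemma~\ref{lem.fold}(c), and \eqref{eq.H} give
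$$
R_{n_{i+1}}\geq R_{n_i}+\min\{R_{n_i},1/J\}.
$$
The lineage therefore contains at most $L+\delta J+1\leq K_L$ successes.

There are $\binom{K_L+k}{k}$ words of length $k$ with sum at most $K_L$. The last two claims follow from Lemma~\ref{lem.search}, \eqref{eq.sum}, and $16(6/7)^{25}<1/2$.
\end{proof}

\subsection{Last visits close to time one}

The next lemma takes the place of Malric's density theorem.

\begin{lemma}
\label{lem.depth}
We have
$$
\PP\Bigl(\max_{n<N}g_n\leq1-2^{-6J}\Bigr)\leq2q+C\sqrt\varepsilon+o(1).
$$
\end{lemma}

\begin{proof}
Call a near index $m<N$ \emph{ordinary} if $g_m\geq\varepsilon$, $\osc B^{(m)}<\delta$, and $B^{(m)}$ is $J$-regular. Brownian motion avoids a given point of $[-\varepsilon,\varepsilon]$ during $[\varepsilon,1]$ with probability at most $C\sqrt\varepsilon$. So each near index fails to be ordinary with probability at most $q+C\sqrt\varepsilon+o(1)$. By Markov's inequality, there are at least $M/2$ ordinary indices, except with probability $2q+C\sqrt\varepsilon+o(1)$.

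Suppose that $E$ and the event in the lemma both occur. Then every ordinary index has a $6J$-admissible code. These codes are distinct, because the search defined by the code of $m$ ends at $m$. By Lemma~\ref{lem.code}, the probability of having $M/2$ admissible words is at most $14\cdot16^{K_{6J}}/M=o(1)$.
\end{proof}

\subsection{Counting the records}

Let $(-d_n^-,d_n^+)$ be the component of the complement of $s_n(D_n-B^{(n)}_1)$ that contains zero. Thus
$$
\dist(B^{(n)}_1,D_n)=\min\{d_n^-,d_n^+\},\qquad -d_n^-<Y_n<d_n^+\quad\text{on }(g_n,1].
$$
If $g_n>0$, then $Y_n(g_n)$ is an endpoint of this interval. Call $n$ an \emph{upper record} if $d_n^+\leq2^{-J}$ and $d_n^+<d_l^+$ for every $l<n$. Its \emph{value} is $d_n^+$. Define \emph{lower records} in the same way using $d^-$. If $Z_{n+1}<Z_n$ and $Z_{n+1}\leq2^{-J}$, then $n$ is a record of one of the two kinds.

Work on the event $E'$ that $E$ holds, $B^{(0)}$ is $J$-regular, $\osc B^{(0)}<\delta$, and $\max_{n<N}g_n>1-2^{-6J}$. By Lemma~\ref{lem.depth},
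\begin{equation}
\PP(E')\geq1-3q-C\sqrt\varepsilon-o(1).
\label{eq.Eprime}
\end{equation}
Let $n_1>\cdots>n_k$ be the lineage of the index $0$. Let $L$ be the least integer with $g_{n_1}\leq1-2^{-L}$, so that $L>6J$.

Let $n\leq n_1$ be a record. From time $\max_{l\leq n}g_l$ onwards, $Y_0$ equals $Y_n$ and so stays in $[-d_n^-,d_n^+]$. Applying (R1) at the scales $L$ and $J$, we obtain
\begin{equation}
\text{the value of $n$ exceeds }2^{-L},\qquad\max_{l\leq n}g_l>1-2^{-J}.
\label{eq.record}
\end{equation}
In particular $n\geq n_k$. It remains to describe the records between consecutive members of the lineage.

\begin{lemma}
\label{lem.between}
On $E'$, fix $1\leq i<k$, and let $l_1>\cdots>l_p$ be the records in $(n_{i+1},n_i)$. They are short and all of the same kind. Starting at $n_i$, a search visits them in order with the following targets:
\begin{itemize}
\item at $n_i$, the turning time of $Y_{n_i}$ that precedes $g_{n_{i+1}}$;
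\item at $l_j$, the last turning time of $Y_{l_j}$ before $g_{l_j}$.
\end{itemize}
If $j<p$ and $l_j$ is a success, then the value of $l_{j+1}$ is at least twice that of $l_j$.
\end{lemma}

\begin{proof}
Assume $p\geq1$ and put $g:=g_{n_{i+1}}$. By \eqref{eq.record} and (R2), the range at $g$ is at most $2^{-J/3}$. By symmetry, suppose that $g$ is a minimum, and put $x:=d^-_{n_{i+1}}\leq2^{-J/3}$. For $n_{i+1}<l<n_i$, we have $g_l<g$ and $Y_l(g)=-x$. Thus $d_l^->x$, and all the records in question are upper records.

For $n_{i+1}<l\leq n_i$, the time $g$ is a turning time of $Y_l$ by \eqref{eq.visible}. It is not the first one, by \eqref{eq.osc}. Let $b_l$ be the preceding turning time and $\mu_l:=Y_l(b_l)$. The range at $b_l$ is $\mu_l+x$. By Lemma~\ref{lem.fold}(b) and \eqref{eq.osc},
\begin{equation}
\mu_{n_{i+1}+1}\geq\min\{\delta,2/J\}-x>2^{-J}.
\label{eq.end}
\end{equation}

Each index $l\in(n_{i+1},n_i)$ is of one of two types. Call it \emph{idle} if $g_l<b_{l+1}$. In that case Lemma~\ref{lem.fold}(a) gives
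\begin{equation}
b_l=b_{l+1},\qquad\mu_l=\mu_{l+1}<d_l^+.
\label{eq.idle}
\end{equation}
Call it \emph{active} if $b_{l+1}\leq g_l<g$. Since $g$ is the time of the minimum of $Y_{l+1}$ over $[b_{l+1},1]$, the extreme time $g_l$ is then a maximum. By Lemma~\ref{lem.turning}, $g$ is the first turning time of $Y_l$ after $g_l$. So $b_l$ is the last one before $g_l$, and
\begin{equation}
d_l^+=Y_l(g_l)\leq\mu_{l+1},\qquad d_l^+<\mu_l,\qquad R_l=d_l^++x.
\label{eq.active}
\end{equation}
If an active index is short, then Lemma~\ref{lem.fold}(b) forces $g_l=b_{l+1}$, so $d_l^+=\mu_{l+1}$. If it is not short, then $d_l^+\geq\delta-x\geq\delta/2$. For indices of either type, therefore,
\begin{equation}
\min\{d_l^+,\mu_l\}\geq\min\{\mu_{l+1},\delta/2\}.
\label{eq.monotone}
\end{equation}

Let $n\in(n_{i+1},n_i)$ be a record. If it were idle, then $\mu_n<d_n^+\leq2^{-J}$. By \eqref{eq.end} and \eqref{eq.idle}, there would be an active index below $n$. The largest such index $l$ would satisfy $d_l^+\leq\mu_{l+1}=\mu_n<d_n^+$, which is impossible for a record $n$. So $n$ is active.

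Every active index $l>n$ is also a record. Indeed, iterating \eqref{eq.monotone} gives $\mu_l\leq d_n^+\leq2^{-J}$, and then $d_l^+<\mu_l\leq d_{l'}^+$ for all $n\leq l'<l$. The indices below $n$ are handled by the record property of $n$.

Thus $l_1,\ldots,l_p$ are the $p$ largest active indices. They are short by \eqref{eq.active}. Since $b_l$ does not change at idle indices, they are found with the targets $b_{n_i},b_{l_1},\ldots,b_{l_{p-1}}$, as claimed.

Finally, let $l=l_j$ be a success, with $j<p$. Since $R_l<1/J$ and $\osc Y_l>2/J$, we have $H_l=R_l$. Lemma~\ref{lem.fold}(c) gives $\mu_l+x\geq2(d_l^++x)$. The value of $l_{j+1}$ is $\mu_l$, which is therefore at least $2d_l^+$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.main}]
On $E'$, the code of the index $0$ is $L$-admissible. Summing the last bound of Lemma~\ref{lem.code} over all possible $L>6J$, we may assume that $k\leq25K_L$, at the cost of an event of probability $o(1)$.

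Let $p_i$ be the number of records in $(n_{i+1},n_i)$, and let $p:=p_1+\cdots+p_{k-1}$. The code and the vector $(p_1,\ldots,p_{k-1})$ define a search that visits the lineage and all these records. At $n_i$, it identifies $g_{n_{i+1}}$ from $j_i$. It then makes $p_i$ steps with the targets in Lemma~\ref{lem.between}, followed by one step with target $g_{n_{i+1}}$.

We bound the number of its successes. The values of the upper records increase as the index decreases, and they lie in $(2^{-L},1]$ by \eqref{eq.record}. So they can double at most $L$ times, and the same holds for the lower records. By Lemma~\ref{lem.between}, a success produces a doubling unless it occurs in the lineage or at the last record of one of the $k-1$ gaps. The search therefore has at most
$$
2L+2k\leq K':=52K_L
$$
successes.

For each deterministic $L$, there are at most $2^{K'}$ words of length at most $25K_L$ and sum at most $K_L$. For each of them, there are at most $\binom{K'+p}{p}$ vectors $(p_i)$ with sum $p$. Apply Lemma~\ref{lem.search} to the first $p$ steps of each corresponding search. By \eqref{eq.sum}, the probability that one with $p\geq30K'$ is completed with at most $K'$ successes is at most
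$$
7\cdot32^{K'}(6/7)^{30K'}\leq7\cdot2^{-K'}.
$$
The sum over $L>6J$ is $o(1)$. Hence on $E'$, outside an event of probability $o(1)$, the number of records $n\leq n_1$ is at most
$$
k+p\leq1600K_L=1600\lceil24+\delta\rceil L.
$$

We compare this count with the total decrease of $Z_n$. By (R2), $Z_{n_1+1}\leq R_{n_1}\leq2^{-(L-1)/3}$. Consider the indices $n\leq n_1$ with $Z_{n+1}<Z_n$ and $Z_{n+1}\leq2^{-J}$. They are all records, and the product of their ratios $Z_{n+1}/Z_n$ is at most
$$
2^JZ_{n_1+1}\leq2^{J-(L-1)/3}\leq2^{-L/7}.
$$
One of these ratios is therefore at most a constant $\theta<1$ that depends only on $\delta$. By \eqref{eq.Eprime},
$$
\PP\bigl(Z_{n+1}\leq\min\{2^{-J},\theta Z_n\}\text{ for some }n\bigr)\geq1-3q-C\sqrt\varepsilon-o(1).
$$
These events decrease with $J$. Since every $Z_n$ is almost surely positive, their intersection is contained in $G_1$ up to a null set. Letting $J\to\infty$ and then $\varepsilon\to0$ gives $\PP(G_1)\geq1-3q$.
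\end{proof}

\end{document}
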